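\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\A{{\mathbf A}}
\def\V{{\mathbf V}}
\def\C{{\mathbb C}}
\def\M{{\mathcal M}}

\begin{document}
\title[Contractivity and complete contractivity]{Contractivity and complete contractivity for two dimensional spaces of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_1,A_2$ be linearly independent $n\times n$ matrices and let $\Omega_\A\subset\C^2$ be the unit ball of the norm $\|z\|_\A=\|z_1A_1+z_2A_2\|_{\rm op}$. For $n=2$, Misra, Pal and Varughese proved that $(\C^2,\|\cdot\|_\A^*)$ carries a contractive linear map which is not completely contractive, unless the pair is simultaneously diagonalizable. We prove this in a few lines, with one explicit map serving for all pairs. We also show, for every $n$, that such a map exists precisely when $\Omega_\A$ is not linearly equivalent to the bi-disc.
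\end{abstract}
\maketitle

\section{Introduction}

By the dilation theorems of Sz.-Nagy and And\^o, contractive homomorphisms of the disc and bi-disc algebras are completely contractive (see \cite{book}). Parrott \cite{parrott} found that this fails for the tri-disc. For homomorphisms modeled on his example, Paulsen \cite{vern} turned the question into one about normed spaces: for which $X$ is every contractive linear map on $X^*$, with its minimal operator space structure, completely contractive? This never happens in dimension three or more \cite[Chapter 3]{pisier}. In dimension two it holds for $\ell_\infty^2$ and $\ell_1^2$, and Ray \cite{ray} has recently found uncountably many further examples.

Misra, Pal and Varughese \cite{MPV} settled the question for the span of two $2\times2$ matrices: the answer is affirmative only if the pair is simultaneously diagonalizable. Their proof reduces the pair to three normal forms and treats most of these by comparing the pair with its transpose. The six families which remain are handled by analyzing an extremal problem in two parameters. We know of no other proof of their theorem.

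The proof given in Section \ref{two} needs no classification and no extremal problem. As in \cite{MPV}, we use maps into row vectors and test them on the given pair and its transpose. The new point is the choice of the map. The span always contains a matrix of rank one, and we complete it to a basis which is orthonormal for the Hilbert--Schmidt norm. The resulting map is contractive because the Hilbert--Schmidt norm dominates the operator norm. The failure of complete contractivity is then read off from a single row or column.

The problem is posed in \cite{MPV} for $n\times n$ matrices, although the proof there is for $n=2$. Gupta, Mal, Misra and Ray \cite{GMMR} have since solved it for diagonal $3\times3$ matrices. In Section \ref{general}, which is not needed for the $2\times2$ theorem, we solve it for all $n$. We first reduce to diagonal matrices. We then use the idea of \cite{GMMR} that a suitable Jordan block obstructs a normal dilation.

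\section{Preliminaries}

Let $X$ be $\C^2$ with some norm, and let $\Omega$ be its open unit ball. Matrices carry the operator norm unless stated otherwise. Every linear map from $X^*$ into the $p\times q$ matrices $\M_{p,q}$ has the form
$$L_\V(w)=w_1V_1+w_2V_2,\qquad \V=(V_1,V_2).$$
A $k\times k$ matrix over $X^*$ is the same thing as a linear map $\Theta(z)=z_1\Theta_1+z_2\Theta_2$ from $X$ to $\M_k$. We give it the norm $\sup_{z\in\Omega}\|\Theta(z)\|$; this is the minimal operator space structure on $X^*$. The map $L_\V$ is \emph{completely contractive} if all the maps
$$L_\V^{(k)}(\Theta)=\Theta_1\otimes V_1+\Theta_2\otimes V_2,\qquad k=1,2,\ldots,$$
are contractive. These notions are unaffected by a linear change of coordinates in $X$.

\subsection{Three standard facts}\label{standard}
We recall how an example for $X^*$ gives one for $X$ and one for the algebra $\mathcal O(\Omega)$ of functions holomorphic near $\bar\Omega$, and why the bi-disc is exceptional (cf. \cite{vern,pisier}).

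(a) \emph{Duality.} Suppose that $\|L_\V\|\le1$, $\|\Theta\|\le1$ and $\|L_\V^{(k)}(\Theta)\|>1$. Add zeros to make the $V_i$ square, and exchange the roles of $\V$ and $\Theta$. This shows that $\Theta$ is a contractive map on $X$ which is not completely contractive for the minimal structure of $X$.

(b) \emph{Homomorphisms.} For $|a|<1$ and $J=\left(\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\right)$, the smaller singular value of $J$ is less than $1$, and $\det(I-J^*J)=(1-|a|^2)^2-|b|^2$. Hence
\begin{equation}\label{jordan}
\|J\|\le1\iff |b|\le1-|a|^2,\qquad \|J\|=1\iff|b|=1-|a|^2.
\end{equation}
Define the homomorphism $\rho_\V:\mathcal O(\Omega)\to\M_{p+q}$ by
$$\rho_\V(f)=\begin{pmatrix}f(0)I_p&L_\V(Df(0))\\0&f(0)I_q\end{pmatrix}.$$
If $\|f\|_\infty<1$, the Schwarz--Pick lemma for the functions $\zeta\mapsto f(\zeta z)$, $z\in\Omega$, gives $\|Df(0)\|_{X^*}\le1-|f(0)|^2$. The norm of a block matrix is at most that of the matrix of norms of its blocks. So by \eqref{jordan}, $\rho_\V$ is contractive whenever $L_\V$ is. On the other hand, $\|\rho_\V^{(k)}(\Theta)\|=\|L_\V^{(k)}(\Theta)\|$ for linear $\Theta$. Thus $\rho_\V^{(k)}$ fails to be contractive whenever $L_\V^{(k)}$ does.

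(c) \emph{The bi-disc.} If $\Omega=\mathbb D^2$, every contractive $L_\V$ is completely contractive. Indeed, $V_1$ and $V_2$ are contractions, which we may take to be square. A square contraction is an average of unitaries, so by convexity we may take them to be unitary. Then
$$\|L_\V^{(k)}(\Theta)\|=\|\Theta_1\otimes I+\Theta_2\otimes V_1^*V_2\|=\max_{\zeta\in\sigma(V_1^*V_2)}\|\Theta_1+\zeta\Theta_2\|\le\|\Theta\|.$$

\subsection{Maps into row vectors}
Let $\A=(A_1,A_2)$ be a linearly independent pair in $\M_n$. Write $X_\A=(\C^2,\|\cdot\|_\A)$, with open unit ball $\Omega_\A$. We identify $X_\A$ with the span of $A_1,A_2$ through $z\mapsto z_1A_1+z_2A_2$. For $S,T\in X_\A$, define
$$L_{S,T}:X_\A^*\to\M_{1,2},\qquad L_{S,T}(f)=\begin{pmatrix}f(S)&f(T)\end{pmatrix}.$$
The next lemma is a coordinate free form of the two tests used in \cite{MPV}.

\begin{lem}\label{row}
For $S,T\in X_\A$ and unit vectors $\alpha,\beta\in\C^n$, we have
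\begin{enumerate}
\item[(i)] $\|L_{S,T}\|=\sup\{\|z_1S+z_2T\|:|z_1|^2+|z_2|^2\le1\}$,
\item[(ii)] $\|L_{S,T}^{(n)}\|^2\ge\max\{\|S^*\beta\|^2+\|T^*\beta\|^2,\ \|S\alpha\|^2+\|T\alpha\|^2\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Both sides of (i) are the supremum of $|f(z_1S+z_2T)|$ over $\|f\|\le1$ and $|z_1|^2+|z_2|^2\le1$. For (ii), note that $L^{(n)}_{S,T}(\Theta)$ is the block row $\begin{pmatrix}\Theta(S)&\Theta(T)\end{pmatrix}$, up to the order of its columns. The maps $\Theta(R)=R$ and $\Theta(R)=R^{\rm t}$ have norm one. They give the rows $\begin{pmatrix}S&T\end{pmatrix}$ and $\begin{pmatrix}S^{\rm t}&T^{\rm t}\end{pmatrix}$. Apply the adjoint of the first to $\beta$ and the transpose of the second to $\alpha$.
\end{proof}

\section{Pairs of $2\times2$ Matrices}\label{two}

Replacing each $A_i$ by $UA_iW$, with $U$ and $W$ unitary, leaves the norm $\|\cdot\|_\A$ unchanged. We call the pair \emph{simultaneously diagonalizable} if such a replacement makes both matrices diagonal. For $n=2$ the ball $\Omega_\A$ is then linearly equivalent to the bi-disc, so contractive maps are completely contractive by \ref{standard}(c). The converse is the main theorem of \cite{MPV}.

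\begin{thm}\label{main}
Let $A_1,A_2\in\M_2$ be linearly independent and not simultaneously diagonalizable. Then there is a linear map $L:X_\A^*\to\M_{1,2}$ with $\|L\|\le1$ and $\|L^{(2)}\|>1$.
\end{thm}

\begin{proof}
The quadratic form $\det(z_1A_1+z_2A_2)$ has a non-trivial zero, so $X_\A$ contains a matrix $S$ of rank one and norm one. By the singular value decomposition, we may assume that $S$ is the matrix unit $E_{11}$. Subtracting a multiple of $S$ from a second basis vector and normalizing, we obtain a basis
$$S=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad T=\begin{pmatrix}0&b\\c&d\end{pmatrix},\qquad|b|^2+|c|^2+|d|^2=1,$$
of $X_\A$. By hypothesis, $b$ and $c$ are not both zero. Put $L=L_{S,T}$. Since
$$\|z_1S+z_2T\|^2\le\|z_1S+z_2T\|_{\rm HS}^2=|z_1|^2+|z_2|^2,$$
Lemma \ref{row}(i) gives $\|L\|\le1$. Lemma \ref{row}(ii), with $\alpha=\beta=e_1$, gives
\[\|L^{(2)}\|^2\ge1+\max\{|b|^2,|c|^2\}>1.\qedhere\]
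\end{proof}

Consequently, by \ref{standard}(b), there is a contractive homomorphism $\mathcal O(\Omega_\A)\to\M_3$ which is not $2$-contractive. By \ref{standard}(a) and (b), there are also a linear map on $X_\A$ and a homomorphism of the algebra of the dual ball which are contractive but not completely contractive.

\begin{ex}
The Euclidean ball is given by $\A=(E_{11},E_{12})$. Here $b=1$, and we get $\|L^{(2)}\|\ge\sqrt2$. For $\A=(I,E_{12})$, take $S=E_{12}$ and $T=I/\sqrt2$. After interchanging the columns we have $b=c=1/\sqrt2$, so $\|L^{(2)}\|\ge\sqrt{3/2}$. These are the two explicit examples of \cite{MPV}, where the second is obtained by computing the dual norm.
\end{ex}

\section{Pairs of Matrices of Arbitrary Size}\label{general}

For larger matrices the criterion has to be stated in terms of the ball. For instance, the $4\times4$ pair $A_1=E_{11}+\frac12E_{33}$, $A_2=E_{22}+\frac12E_{34}$ defines the bi-disc. Yet it is not simultaneously diagonalizable, since $A_1^*A_2$ is not normal.

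\begin{thm}\label{all}
Let $A_1,A_2\in\M_n$ be linearly independent. The following are equivalent:
\begin{enumerate}
\item[(i)] every contractive map $L_\V$ on $X_\A^*$ is completely contractive,
\item[(ii)] every contractive linear map $X_\A^*\to\M_2$ is completely contractive,
\item[(iii)] $\Omega_\A$ is linearly equivalent to the bi-disc.
\end{enumerate}
\end{thm}

Clearly (i) implies (ii), and (iii) implies (i) by \ref{standard}(c). The remaining implication takes two steps.

\subsection{Reduction to diagonal matrices}
In this step a smooth point of the unit sphere plays the role of the rank one matrix.

\begin{prop}\label{diagonal}
Suppose that every contractive linear map $X_\A^*\to\M_{1,2}$ is completely contractive. Then there are $f_1,\ldots,f_N\in X_\A^*$, with $N\le n$, such that $\|R\|=\max_j|f_j(R)|$ for all $R\in X_\A$.
\end{prop}

\begin{proof}
Let $S\in X_\A$ be a smooth point of the unit sphere, that is, exactly one $f\in X_\A^*$ satisfies $\|f\|=f(S)=1$. Choose unit vectors with $S\alpha=\beta$. Then $S^*\beta=\alpha$, and $f(R)=\langle R\alpha,\beta\rangle$ by uniqueness.

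Fix $T\in\ker f$ and put $\delta=\max\{\|T\alpha\|,\|T^*\beta\|\}$. For $\varepsilon>0$, let $L_{S,\varepsilon T}$ attain its norm at $g_\varepsilon$, where $\|g_\varepsilon\|\le1$ and $g_\varepsilon(S)\ge0$. The hypothesis and Lemma \ref{row}(ii) give
$$1+\varepsilon^2\delta^2\le\|L_{S,\varepsilon T}^{(n)}\|^2\le\|L_{S,\varepsilon T}\|^2=g_\varepsilon(S)^2+\varepsilon^2|g_\varepsilon(T)|^2.$$
Hence $\delta\le|g_\varepsilon(T)|$, and $g_\varepsilon(S)\to1$ as $\varepsilon\to0$. By smoothness, the only limit point of $g_\varepsilon$ is $f$. Therefore $\delta\le|f(T)|=0$. Since $X_\A=\C S+\ker f$, we conclude that
$$R\alpha=f(R)\beta,\qquad R^*\beta=\overline{f(R)}\,\alpha\qquad(R\in X_\A).$$

If $f',\alpha',\beta'$ come from another smooth point, then
$$f(R)\langle\beta,\beta'\rangle=\langle R\alpha,\beta'\rangle=f'(R)\langle\alpha,\alpha'\rangle\qquad(R\in X_\A).$$
So either $f$ and $f'$ are proportional, or $\alpha\perp\alpha'$. Thus, up to unimodular factors, the smooth points yield only $N\le n$ functionals $f_1,\ldots,f_N$, and the required formula holds at every smooth point. A convex function is differentiable almost everywhere, so the smooth points are dense in the unit sphere. The formula follows by continuity and homogeneity.
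\end{proof}

\subsection{The diagonal case}
For $N=3$ the next proposition is the theorem of \cite{GMMR}. The use of the pair $(I,B)$, with $B$ a Jordan block which makes two further constraints tight, and the appeal to a normal dilation are taken from there. We add a connectedness argument which finds $B$ for any $N$.

We need the extension and factorization theorems for completely bounded maps \cite[Theorems 8.2 and 8.4]{book}, in the following form. Let $K$ be a compact Hausdorff space, and let $L$ be a map of completely bounded norm one from a subspace of $C(K)$ to $\M_2$. Then there are a $*$-representation $\pi$ of $C(K)$ on a Hilbert space $\mathcal K$ and isometries $W_1,W_2:\C^2\to\mathcal K$ such that
\begin{equation}\label{factor}
L(f)=W_1^*\pi(f)W_2
\end{equation}
for all $f$ in the subspace.

\begin{prop}\label{discs}
Let $X$ be $\C^2$ with a norm $\|z\|=\max_{1\le j\le N}|f_j(z)|$, where the $f_j$ are linear and none of them can be omitted. If $N\ge3$, there is a contractive linear map $X^*\to\M_2$ which is not completely contractive.
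\end{prop}

\begin{proof}
No two of the $f_j$ are proportional. After changing coordinates and multiplying by unimodular constants, we may therefore write
$$f_1(z)=z_1,\qquad f_j(z)=(z_2-c_jz_1)/r_j\quad(2\le j\le N),$$
with $r_j>0$ and distinct $c_j$. Let $D_j$ be the open disc with center $c_j$ and radius $r_j$. The convex open set $G=D_2\cap\cdots\cap D_N$ is not empty, because $f_1$ cannot be omitted.

\medskip\noindent{\bf Step 1:} \emph{Choice of the map.} Put $t_j(\lambda)=(r_j^2-|\lambda-c_j|^2)/r_j$ for $j\ge2$. We claim that, at some $\lambda\in G$, the minimum of the $t_j(\lambda)$ is attained by two indices.

If not, then by connectedness one index, say $2$, gives the minimum throughout $G$. The minimum vanishes on $\partial G$, so $\partial G\subseteq\partial D_2$, which forces $G=D_2$. Hence $D_2\subseteq D_3$, that is, $r_2+|c_2-c_3|\le r_3$. But $r_3f_3=r_2f_2+(c_2-c_3)f_1$, so $|f_3|\le\max\{|f_1|,|f_2|\}$ and $f_3$ can be omitted. This proves the claim.

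Renumber so that $t:=t_2(\lambda)=t_3(\lambda)=\min_jt_j(\lambda)>0$, and set
$$B=\begin{pmatrix}\lambda&t\\0&\lambda\end{pmatrix},\qquad L=L_{(I,B)}.$$
Then $L(f_1)=I$, and $L(f_j)=(B-c_jI)/r_j$ for $j\ge2$. By \eqref{jordan}, these matrices are contractions and $\|L(f_2)\|=\|L(f_3)\|=1$. The closed unit ball of $X^*$ is the absolutely convex hull of the $f_j$, so $\|L\|=1$.

\medskip\noindent{\bf Step 2:} \emph{Failure of complete contractivity.} Suppose that $L$ is completely contractive, and factor it as in \eqref{factor} with $K=\bar\Omega$. The operators $C_j=\pi(f_j)$ are contractions. Recall that if $C$ is a contraction and $\langle Cx,y\rangle=1$ for unit vectors $x,y$, then $Cx=y$ and $C^*y=x$. Thus $L(f_1)=I$ gives
$$C_1W_2=W_1,\qquad C_1^*W_1=W_2.$$

For $j=2$ or $3$, choose unit vectors with $L(f_j)\xi=\eta$. They span $\C^2$, since the only eigenvalue of $L(f_j)$ has modulus less than one. As before, $C_jW_2\xi=W_1\eta$ and $C_j^*W_1\eta=W_2\xi$. So the operator $\pi(|f_j|^2)=C_j^*C_j=C_jC_j^*$ fixes $W_2\xi$ and $W_1\eta$. It commutes with $C_1^*$, so it also fixes $C_1^*W_1\eta=W_2\eta$. Hence it fixes the whole range of $W_2$.

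The map $\Phi(h)=W_2^*\pi(h)W_2$ therefore satisfies
$$\Phi(|f_j|^2)=I\quad(j=1,2,3),\qquad\Phi(\bar z_1z_2)=W_1^*\pi(z_2)W_2=B.$$
Put $\gamma=c_2-c_3\ne0$ and apply $\Phi$ to the identity
$$\bar\gamma\,\bar z_1z_2+\gamma\,z_1\bar z_2=(|c_2|^2-|c_3|^2)|f_1|^2-r_2^2|f_2|^2+r_3^2|f_3|^2.$$
We find that $\bar\gamma B+\gamma B^*$ is a multiple of $I$. Its upper right entry is $\bar\gamma t\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Assume (ii). Since $\M_{1,2}$ sits in $\M_2$ as the first row, Proposition \ref{diagonal} shows that $\|\cdot\|_\A=\max_{j\le N}|f_j|$. Take $N$ as small as possible. Then $N\le2$ by Proposition \ref{discs}, while $N\ge2$ because $\|\cdot\|_\A$ is a norm on $\C^2$. Hence $(f_1,f_2)$ maps $\Omega_\A$ onto the bi-disc.
\end{proof}

By \ref{standard}(a) and (b), whenever (iii) fails, the algebras of $\Omega_\A$ and of its dual ball both have contractive homomorphisms which are not completely contractive.

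\end{document}
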